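\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\D{{\mathcal D}}
\newcommand\A{{\mathcal A}}
\newcommand\G{{\mathcal G}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\Sh{{\mathfrak s}}

\title[A short construction of bispectral orthogonal polynomials]
{A short construction of the bispectral orthogonal polynomials of Charlier,
Meixner and Krawtchouk type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given one of the families $(p_n)_n$ of Charlier, Meixner or Krawtchouk,
Dur\'an and de la Iglesia formed Casorati determinants $q_n$ from
$p_n,\ldots,p_{n-m}$ which are both orthogonal polynomials and eigenfunctions
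of a higher order difference operator. We give a short proof of their theorem,
including the measure, the explicit operator and its exact order. The operator
is a weighted sum of projections, the measure is read off from a generating
function, and the order comes from Vandermonde's product formula. As an
application, we obtain Dur\'an's conjectures for the three families with no
assumption on Casorati determinants.
\end{abstract}

\maketitle

\section{Introduction}
Each classical or classical discrete family of orthogonal polynomials
diagonalizes a differential or difference operator of order two. H.L. Krall
\cite{Kr} showed that new families appear when differential operators of order
four are allowed. Families of higher order were later produced with the Darboux
transformation (\cite{GHH}, \cite{GY}, \cite{Il}; see the recent preprint
\cite{CS} for the classification problem). Because of their three term
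recurrence, all of them are bispectral in the sense of \cite{DG}.

In the discrete problem the operators are
\begin{equation}\label{doho}
D=\sum_{l=s}^r h_l\Sh_l,\qquad \Sh_l(p)=p(x+l),
\end{equation}
with polynomial coefficients $h_l$. When $h_sh_r\ne0$, the pair $(s,r)$ is the
genre of $D$ and $r-s$ is its order. The first examples of order greater than
two are due to Dur\'an \cite{du0}, who made three conjectures about the weights
$\rho_a$, $\rho_{a,c}$ and $\varrho_{a,N}$ of Charlier, Meixner and Krawtchouk.
In them $F,F_1,F_2$ are finite sets of positive integers, $n_F$ is the
cardinality of $F$, and
$$
\omega(F)=\sum_{f\in F}f-\binom{n_F}{2}.
$$

\medskip\noindent
\textbf{Conjecture A.} If $\rho_a^F=\prod_{f\in F}(x-f)\rho_a$ has orthogonal
polynomials, they are eigenfunctions of an operator of genre $(-r,r)$,
$r=\omega(F)+1$.

\medskip\noindent
\textbf{Conjecture B.} The same holds, with $r=\omega(F_1)+\omega(F_2)+1$, for
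$$
\rho_{a,c}^{F_1,F_2}=\prod_{f\in F_1}(x+c+f)\prod_{f\in F_2}(x-f)\,\rho_{a,c}.
$$

\noindent
\textbf{Conjecture C.} The same holds, with $r=\omega(F_1)+\omega(F_2)+1$, for
$$
\varrho_{a,N}^{F_1,F_2}=\prod_{f\in F_1}(x-f)\prod_{f\in F_2}(N-1-f-x)\,
\varrho_{a,N}.
$$

Dur\'an and de la Iglesia \cite{DdI} constructed the polynomials and the
operators explicitly, and so proved the conjectures, assuming that a certain
Casorati determinant $\Omega(n)$ does not vanish for $n\ge0$. Their theorems are
used in later work on Krall and exceptional polynomials, such as \cite{du2}, and
we know of no simpler proof of them in the literature. Our aim is to give one.
It uses no result of \cite{DdI} and has three ingredients.

\medskip\noindent
\textbf{The first ingredient: projections.} Suppose that $\deg q_n=n$, and let
$\Pi_t$ be the projection which kills $q_n$ for $n<t$ and fixes it for $n\ge t$.
The operator with eigenfunctions $q_n$ and eigenvalues $P(n)$ is
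$$
P(0)+\sum_{t\ge1}\bigl(P(t)-P(t-1)\bigr)\Pi_t .
$$
For the polynomials of \cite{DdI}, $\Omega(t)\Pi_t$ is given by the determinant
defining $q_t$, with one column changed. When $P(t)-P(t-1)=\Omega(t)$, expanding
that determinant turns the sum into the operator of \cite{DdI}. This replaces
the verification of the eigenvalue equation through four auxiliary claims in
\cite[Section 8]{DdI}.

\medskip\noindent
\textbf{The second ingredient: a translated weight.} Let $\nu$ be a translate of
a classical weight, and let $J$ be the operator in $n$ of the three term
recurrence. The generating function shows that $\langle\nu,p_n\rangle$ is a
linear combination of the first few eigenfunctions $(-\eta)^nR_g(n)$ of $J$ in
the following table.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{||l|c|c|c||}
\hline
Family & $\eta$ & $R_g(x)$ & Eigenvalue\\
\hline
Charlier & $1$ & $c_g^{-a}(-x-1)$ & $-g-1$\\
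\hline
Meixner & $a/(1-a)$ & $m_g^{1/a,2-c}(-x-1)$ & $g+1-c$\\
        & $1/(1-a)$ & $m_g^{a,2-c}(-x-1)$ & $-g-1$\\
\hline
\end{tabular}
\end{center}
\medskip

\noindent
Multiplying $\nu$ by $x-\lambda$ deletes the eigenfunction with eigenvalue
$\lambda$, and those which remain are the rows of $q_n$. The coefficients of the
combination are never needed. This removes the explicit moment identities of
\cite[Sections 4--6]{DdI}, together with the inductions and the differentiation
in the parameter used there to prove them.

\medskip\noindent
\textbf{The third ingredient: Vandermonde's product.} The order depends on the
degrees of $\Omega$ and of certain sums $M_h$ of its cofactors. Both come from a
Vandermonde determinant whose entries are translations, and factoring it gives
the degrees. This replaces the Schur function arguments of
\cite[Lemmas 3.4 and 3.5]{DdI}.

\medskip
Several things are borrowed. The notion of $\D$-operator is from \cite{du1}. The
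formulas for $q_n$ and for the operator, the eigenfunctions in the table, the
idea of getting orthogonality from a dependence among the rows, and the
comparison of extreme coefficients in Corollary \ref{genre} are in \cite{DdI}.
Letting $J$ act on two-sided sequences is standard in the Darboux approach
(\cite{GHH}, \cite{GY}). The closest relative of our first ingredient is Iliev's
discrete version \cite[Lemma 4.2]{Il} of a lemma of Reach \cite{Re}, which also
produces eigenvalues by summing a Casorati determinant.

Section \ref{sdop} describes the operator and its order; two proofs are
postponed to Section \ref{sproofs}. Section \ref{sort} deals with orthogonality,
and Sections \ref{sch}, \ref{sme} and \ref{skr} with the three families. We close
this Introduction with the main theorem for the Charlier polynomials $c_n^a$,
which is Theorem 1.1 of \cite{DdI} (see Remark \ref{sign} for a misprint there).

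\begin{theorem}\label{main}
Let $a\ne0$, let $F=\{f_1<\cdots<f_k\}$ be a set of positive integers, and write
$$
I(F)=\{1,\ldots,f_k\}\setminus\{f_k-f:f\in F\}=\{g_1<\cdots<g_m\}.
$$
Suppose that $\Omega(n)=\det\bigl(c_{g_l}^{-a}(-n+j-1)\bigr)_{l,j=1}^m\ne0$ for
$n\ge0$, and put
\begin{equation}\label{qch}
q_n(x)=\begin{vmatrix}
c_n^a(x)&-c_{n-1}^a(x)&\cdots&(-1)^mc_{n-m}^a(x)\\
c_{g_1}^{-a}(-n-1)&c_{g_1}^{-a}(-n)&\cdots&c_{g_1}^{-a}(-n+m-1)\\
\vdots&\vdots&&\vdots\\
c_{g_m}^{-a}(-n-1)&c_{g_m}^{-a}(-n)&\cdots&c_{g_m}^{-a}(-n+m-1)
\end{vmatrix}.
\end{equation}

\noindent
{\rm(1)} The sequence $(q_n)_n$ is orthogonal for
$$
\tilde\rho_a^F=\prod_{f\in F}(x+f_k+1-f)\,\rho_a(x+f_k+1).
$$

\noindent
{\rm(2)} Each $q_n$ is an eigenfunction of the explicit operator \eqref{Dch},
which has the form \eqref{doho} and genre $(-r,r)$, where
$r=\sum_{f\in F}f-\frac{k(k-1)}2+1$.
\end{theorem}

\section{Preliminaries}
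We write $\PP$ for the space of real polynomials and $\PP_{<t}$ for those of
degree less than $t$. We put $\Delta=\Sh_1-\Sh_0$ and $\nabla=\Sh_0-\Sh_{-1}$.
In a sequence of polynomials, the terms of negative index are zero. Generating
functions are formal power series in $z$.

A measure $\mu$ is identified with the linear functional that it defines on
$\PP$. A finite or infinite sequence $\pi_0,\pi_1,\ldots$, with $\deg\pi_n=n$,
is orthogonal for $\mu$ if $\langle\mu,\pi_n\pi_l\rangle$ vanishes exactly when
$n\ne l$. For $w\in\PP$ and a number $\lambda$ we set
$$
\langle w\mu,p\rangle=\langle\mu,wp\rangle,\qquad
\langle\mu(x+\lambda),p\rangle=\langle\mu,p(x-\lambda)\rangle .
$$
Translating a measure translates its orthogonal polynomials, and conjugation by
a translation preserves the genre of an operator. Hence each conjecture may be
proved for a translate of its measure.

For an integer $A\ge0$ and $F\subset\{0,\ldots,A-1\}$, let
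$$
I_A(F)=\{0,\ldots,A-1\}\setminus\{A-1-f:f\in F\}.
$$
The set $I(F)$ of Theorem \ref{main} is $I_{f_k+1}(F)$. The number $\omega(F)$
counts the pairs of integers $0\le e<f$ with $e\notin F$, $f\in F$. The map
$(e,f)\mapsto(A-1-f,A-1-e)$ is a bijection onto the corresponding pairs for
$I_A(F)$, and so
\begin{equation}\label{omega}
\omega(I_A(F))=\omega(F).
\end{equation}

\section{$\D$-operators}\label{sdop}
Let $(p_n)_n$ be polynomials with $\deg p_n=n$. Let $\A$ be a unital algebra of
operators on $\PP$ containing the operator $D_p$ given by $D_p(p_n)=np_n$. For
$h=1,\ldots,m$ we take a polynomial $R_h$ and a rational function
$x\mapsto\varepsilon_x^h$ which is finite on $\ZZ$. Put
$\xi_{x,i}^h=\prod_{j=0}^{i-1}\varepsilon_{x-j}^h$, so that
\begin{equation}\label{xi}
\xi_{x,i+j}^h=\xi_{x,i}^h\,\xi_{x-i,j}^h,\qquad i,j\ge0.
\end{equation}
Signs are simpler in the basis $e_n=(-1)^np_n$. We assume that the operators
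\begin{equation}\label{Dh}
\D_h(e_n)=-\sum_{i=0}^{n-1}\xi_{n,n-i}^h\,e_i
\end{equation}
belong to $\A$; that is, they are $\D$-operators in the sense of \cite{du1}.

For integers $t\ge0$ and $n\ge t-m$, let $v_t(n)$ be the column with entries
$\xi_{n,n-t+m}^hR_h(n)$, $h=1,\ldots,m$, and define
\begin{equation}\label{qnt}
q_{n,t}=\begin{vmatrix}
e_n&e_{t-1}&\cdots&e_{t-m}\\
v_t(n)&v_t(t-1)&\cdots&v_t(t-m)
\end{vmatrix},\qquad q_n=(-1)^nq_{n,n}.
\end{equation}
The $q_n$ are the polynomials studied in \cite{DdI}. The cofactor of the top
left entry is $\Omega(t)$, where
$$
\Omega(x)=\det\bigl(\xi_{x-j,m-j}^hR_h(x-j)\bigr)_{h,j=1}^m .
$$
Thus $\deg q_n\le n$, with equality when $\Omega(n)\ne0$. We denote the
cofactors of the last matrix by $C_{h,j}(x)$.

The multiples $\Omega(t)\Pi_t$ of the projections in the Introduction will be
the linear operators
$$
E_t(e_n)=\begin{cases}q_{n,t},&n\ge t,\\0,&n<t.\end{cases}
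$$
For $t-m\le n<t$ the determinant $q_{n,t}$ has two equal columns. From this and
the expansion along the first row we get
\begin{equation}\label{Et}
E_t(e_n)=q_{n,t}\quad(n\ge t-m),\qquad
E_t(p)-\Omega(t)p\in\PP_{<t}\quad(p\in\PP).
\end{equation}

\begin{theorem}\label{thD}
Let $S$ be a rational function which is finite at the positive integers, and
suppose that $S\Omega$ and
$$
M_h(x)=\sum_{j=1}^m\xi_{x,m-j}^hS(x+j)C_{h,j}(x+j),\qquad h=1,\ldots,m,
$$
are polynomials. Choose $P\in\PP$ with $P(x)-P(x-1)=S(x)\Omega(x)$, and put
\begin{equation}\label{Dq}
D_q=P(D_p)+\sum_{h=1}^mM_h(D_p)\D_hR_h(D_p)\in\A.
\end{equation}
Then
\begin{equation}\label{sum}
D_q=P(0)+\sum_{t\ge1}S(t)E_t,
\end{equation}
the sum being finite on each polynomial, and $D_q(q_n)=P(n)q_n$ for $n\ge0$.
\end{theorem}

This contains Theorem 3.2 of \cite{DdI}, whose hypothesis $\Omega(n)\ne0$,
$n\ge0$, makes $S=(S\Omega)/\Omega$ finite at the positive integers.

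From here to the end of Section \ref{skr} we take $S=1$ and let each
$\varepsilon_x^h$ be a constant $\eta_h\ne0$. Then $\xi_{x,i}^h=\eta_h^i$, and
$\Omega$, $M_h$ are polynomials. In terms of $\G=\sum_np_n(x)z^n$, formula
\eqref{Dh} reads
\begin{equation}\label{Dgen}
\D_h\G=\frac{\eta_hz}{1+\eta_hz}\,\G .
\end{equation}

\begin{lemma}\label{deg}
Let $R_h\ne0$ have degree $g_h$, and suppose that the pairs $(\eta_h,g_h)$ are
distinct. Put $d=\sum_hg_h-\#\{(l,l'):l<l',\ \eta_l=\eta_{l'}\}$. Then
$\deg\Omega=d$ and $\deg M_h\le d-g_h$.
\end{lemma}

Theorem \ref{thD} and Lemma \ref{deg} are proved in Section \ref{sproofs}.

\begin{corollary}\label{genre}
Suppose in addition that each $\D_h$ is a constant multiple of $\Delta$ or
$\nabla$, and that $D_p=u_-\Sh_{-1}+u_0\Sh_0+u_+\Sh_1$ with polynomial
coefficients, where $\deg u_-=1$, $u_+\ne0$, and $\deg u_+=1$ if $\Delta$
occurs. Then $D_q$ has genre $(-r,r)$ with $r=d+1$.
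\end{corollary}

\begin{proof}
Since $\deg P=r$, the operator $P(D_p)$ has genre $(-r,r)$, and its coefficient
of $\Sh_{\pm r}$ is a nonzero multiple of $\prod_{i=0}^{r-1}u_\pm(x\pm i)$. The
rest of \eqref{Dq} is a linear combination of operators $D_p^i\D_hD_p^j$ with
$i+j\le r-1$, which contain no shift beyond $\Sh_{\pm r}$. If $\deg u_\pm=1$,
their coefficients of $\Sh_{\pm r}$ have degree less than $r$ and cannot cancel
that product. If $\Delta$ does not occur, they do not contain $\Sh_r$.
\end{proof}

\section{Why are the polynomials $(q_n)_n$ orthogonal?}\label{sort}
Our families satisfy $xp_n=(n+1)p_{n+1}+b_np_n+\gamma_np_{n-1}$, where $b_n$ and
$\gamma_n$ are polynomials in $n$. The factor $n+1$ vanishes at $n=-1$, so this
relation holds for all $n\in\ZZ$. Let $J$ act on sequences indexed by $\ZZ$
through
$$
(J\psi)(n)=(n+1)\psi(n+1)+b_n\psi(n)+\gamma_n\psi(n-1).
$$

\begin{lemma}\label{ort}
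Suppose that $J\psi_h=\lambda_h\psi_h$ for $h=1,\ldots,m+k$, where
$\psi_h(n)=(-\eta_h)^nR_h(n)$ for $h\le m$. Let $\nu$ be a functional such that,
for some linear combination $\phi$ of $\psi_1,\ldots,\psi_{m+k}$,
\begin{equation}\label{hyp}
\langle\nu,p_n\rangle=\phi(n),\qquad n>-m-k.
\end{equation}
Put $w(x)=\prod_{h>m}(x-\lambda_h)$ and $\tilde\rho=w\nu$.

\noindent
{\rm(a)} For $n\ge t\ge0$, the polynomial $q_{n,t}$ is $\tilde\rho$-orthogonal
to $\PP_{<t}$. In particular, $\langle\tilde\rho,q_nq_l\rangle=0$ for $n\ne l$.

\noindent
{\rm(b)} If $\Omega(l)\ne0$ for all $l\ge0$, and $\nu$ has orthogonal
polynomials up to degree $n+k$, then $\langle\tilde\rho,q_n^2\rangle\ne0$.

\noindent
{\rm(c)} If $\pi_0,\ldots,\pi_n$ are orthogonal for $\tilde\rho$, then
$D_q(\pi_n)=P(n)\pi_n$, whatever the zeros of $\Omega$ are.
\end{lemma}

\begin{proof}
(a) By the recurrence, multiplying $\nu$ by a polynomial $s$ applies $s(J)$ to
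the sequence $\langle\nu,p_i\rangle$. Since $J$ moves indices by at most one,
\eqref{hyp} gives $\langle\nu,sp_i\rangle=(s(J)\phi)(i)$ for $i>\deg s-m-k$.
Take $s=x^jw$ with $j<t$. The factor $w(J)$ kills $\psi_h$ for $h>m$, so there
are numbers $\kappa_h$, independent of $i$, with
$$
\langle\tilde\rho,x^je_i\rangle=\sum_{h=1}^m\kappa_h\,\eta_h^iR_h(i),
\qquad i\ge t-m.
$$
The entries of $v_t(i)$ are $\eta_h^{m-t}\eta_h^iR_h(i)$. Applying
$x^j\tilde\rho$ to the first row of \eqref{qnt} therefore gives a linear
combination of the other rows, and $\langle\tilde\rho,x^jq_{n,t}\rangle=0$.

(b) The $q_l$ form a basis of $\PP$. If $\langle\tilde\rho,q_n^2\rangle=0$, then
(a) gives $\langle\nu,wq_np\rangle=0$ for all $p\in\PP$. This is false when $p$
is the orthogonal polynomial for $\nu$ of degree $n+k=\deg(wq_n)$.

(c) Let $1\le t\le n$. The polynomial $E_t(\pi_n)-\Omega(t)\pi_n$ lies in
$\PP_{<t}$ by \eqref{Et}, and it is orthogonal to $\pi_0,\ldots,\pi_{t-1}$ by
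(a). Hence it is zero. For $t>n$ we have $E_t(\pi_n)=0$. Now apply \eqref{sum}.
\end{proof}

\section{Charlier polynomials}\label{sch}
For $a\ne0$ the Charlier polynomials are given by
$$
\G=\sum_{n\ge0}c_n^a(x)z^n=e^{-az}(1+z)^x.
$$
We need three classical facts (\cite[Section 9.14]{KLS}). They are orthogonal
for $\rho_a=\sum_{x\ge0}\frac{a^x}{x!}\delta_x$, their recurrence has $b_n=n+a$
and $\gamma_n=a$, and
\begin{equation}\label{Da}
D_a(c_n^a)=nc_n^a,\qquad D_a=-x\Sh_{-1}+(x+a)\Sh_0-a\Sh_1 .
\end{equation}
In this and the next two sections, $\A$ is the algebra of all operators
\eqref{doho}. Since $\nabla\G=\frac z{1+z}\G$, formula \eqref{Dgen} shows that
$\nabla$ is the $\D$-operator with $\eta=1$.

\begin{proof}[Proof of Theorem \ref{main}]
With $\eta_h=1$ and $R_h(x)=c_{g_h}^{-a}(-x-1)$, the polynomials $q_n$ and
$\Omega$ of Section \ref{sdop} are those of the statement.

(1) Put $L=f_k+1=m+k$ and $\nu=\rho_a(x+L)$. Replacing $x$ by $x-L$ multiplies
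$\G$ by $(1+z)^{-L}$, and $\langle\rho_a,\G\rangle=e^a$. Hence
$\langle\nu,\G\rangle=e^a(1+z)^{-L}$, that is,
\begin{equation}\label{phich}
\langle\nu,c_n^a\rangle=e^a(-1)^n\frac{(n+1)(n+2)\cdots(n+L-1)}{(L-1)!},
\qquad n>-L,
\end{equation}
both sides being zero for $-L<n<0$.

The equation $D_{-a}(c_g^{-a})=gc_g^{-a}$, evaluated at $x=-n-1$, says that
$(-1)^nc_g^{-a}(-n-1)$ is an eigenfunction of $J$ with eigenvalue $-g-1$. The
right side of \eqref{phich} is $(-1)^n$ times a polynomial of degree $L-1$, so
it is a linear combination of the eigenfunctions with $0\le g<L$. These indices
are $g_1,\ldots,g_m$ and the numbers $f_k-f$, $f\in F$. Thus Lemma \ref{ort}
applies with $w=\prod_{f\in F}(x+f_k+1-f)$, and its parts (a) and (b) give (1).

(2) By Theorem \ref{thD}, each $q_n$ is an eigenfunction of
\begin{equation}\label{Dch}
D_q=P(D_a)+\sum_{h=1}^mM_h(D_a)\nabla R_h(D_a),\qquad P(x)-P(x-1)=\Omega(x).
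\end{equation}
In Lemma \ref{deg} we have $d=\omega(I(F))=\omega(F)$ by \eqref{omega}, and
Corollary \ref{genre} gives the genre.
\end{proof}

\begin{corollary}
Conjecture A holds.
\end{corollary}

\begin{proof}
We have $\tilde\rho_a^F=\rho_a^F(x+L)$. Apply Lemma \ref{ort}(c), noting that
the hypothesis on $\Omega$ was needed above only for Lemma \ref{ort}(b).
\end{proof}

\begin{remark}\label{sign}
In the arXiv text of \cite[Theorem 1.1]{DdI}, the entries of $\Omega$ have the
argument $-n-j-1$. The general definition of $\Omega$ in that paper gives
$-n+j-1$, which is what we use. The correction is necessary: for $F=\{1\}$ and
$a=1$ the printed determinant is $-n-1\ne0$, but
$\langle\tilde\rho_a^F,1\rangle=e^a(a-1)=0$.
\end{remark}

\section{Meixner polynomials}\label{sme}
For $a\ne0,1$ put $\alpha=a/(1-a)$ and $\beta=1/(1-a)$, so that
$\beta-\alpha=1$. For any real $c$ the Meixner polynomials are given by
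$$
\G_c(x,z)=\sum_{n\ge0}m_n^{a,c}(x)z^n=(1+\beta z)^x(1+\alpha z)^{-x-c},
$$
and $\deg m_n^{a,c}=n$. We have $\Delta\G_c=\frac z{1+\alpha z}\G_c$ and
$\nabla\G_c=\frac z{1+\beta z}\G_c$. Hence $\alpha\Delta$ and $\beta\nabla$ are
the $\D$-operators with $\eta=\alpha$ and $\eta=\beta$. Differentiating $\G_c$
in $z$ gives the usual difference equation and recurrence:
\begin{gather*}
D_{a,c}(m_n^{a,c})=nm_n^{a,c},\qquad D_{a,c}=\beta x\nabla-\alpha(x+c)\Delta,\\
b_n=(\alpha+\beta)n+\alpha c,\qquad \gamma_n=\alpha\beta(n+c-1).
\end{gather*}
We define $\rho_{a,c}$ by $\langle\rho_{a,c},\G_c\rangle=1$. By the recurrence,
$\langle\rho_{a,c},x^jm_n^{a,c}\rangle$ is $0$ for $j<n$ and
$\gamma_1\cdots\gamma_n$ for $j=n$. Therefore
\begin{equation}\label{fav}
m_0^{a,c},\ldots,m_n^{a,c}\text{ are orthogonal for }\rho_{a,c}
\text{ if }c(c+1)\cdots(c+n-1)\ne0.
\end{equation}
For $c\ne0,-1,\ldots$, this functional is the Meixner weight up to a constant
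factor.

\begin{theorem}\label{thme}
Let $A,B\ge0$ be integers, $F_1\subset\{0,\ldots,A-1\}$ and
$F_2\subset\{0,\ldots,B-1\}$. Define $q_n$ by \eqref{qnt}, with $p_n=m_n^{a,c}$
and with the following pairs $(\eta_h,R_h)$:
$$
\bigl(\alpha,m_g^{1/a,2-c}(-x-1)\bigr),\ g\in I_A(F_1);\qquad
\bigl(\beta,m_g^{a,2-c}(-x-1)\bigr),\ g\in I_B(F_2).
$$

\noindent
{\rm(1)} If $\Omega(n)\ne0$ for $n\ge0$ and $c-A-B\ne0,-1,\ldots$, then
$(q_n)_n$ is orthogonal for
$$
\tilde\rho=\prod_{f\in F_1}(x+c-A+f)\prod_{f\in F_2}(x+B-f)\,
\rho_{a,c-A-B}(x+B).
$$

\noindent
{\rm(2)} Without these two hypotheses, the operator \eqref{Dq} has genre
$(-r,r)$, where $r=\omega(F_1)+\omega(F_2)+1$. The $q_n$ are eigenfunctions of
it, and so are the members of any orthogonal sequence for $\tilde\rho$.
\end{theorem}

\begin{proof}
Put $\nu=\rho_{a,c-A-B}(x+B)$ and $Q(z)=(1+\alpha z)^{-A}(1+\beta z)^{-B}$.
Since $\G_c(x-B,z)=Q(z)\G_{c-A-B}(x,z)$, we have $\langle\nu,\G_c\rangle=Q$.
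Thus, for every $n\in\ZZ$, the number $\langle\nu,m_n^{a,c}\rangle$ is the
residue of $z^{-n-1}Q(z)$ at $0$. For $n>-A-B$ this function is $O(z^{-2})$ at
infinity, so its residues at $0$, $-1/\alpha$ and $-1/\beta$ add up to zero. The
last two poles have orders $A$ and $B$, and hence
\begin{equation}\label{phime}
\langle\nu,m_n^{a,c}\rangle=(-\alpha)^n\phi_1(n)+(-\beta)^n\phi_2(n),
\qquad n>-A-B,
\end{equation}
with $\phi_1\in\PP_{<A}$ and $\phi_2\in\PP_{<B}$.

Write $y=-n-1$, so that $n+c-1=-(y+2-c)$, and note that $a\mapsto1/a$ changes
$(\alpha,\beta)$ into $(-\beta,-\alpha)$. For any polynomial $u$, comparing the
coefficients of $u(y-1)$, $u(y)$ and $u(y+1)$ gives
\begin{align*}
J\bigl[(-\alpha)^nu(y)\bigr]&=(-\alpha)^n\bigl[(D_{1/a,2-c}+1-c)u\bigr](y),\\
J\bigl[(-\beta)^nu(y)\bigr]&=(-\beta)^n\bigl[(-D_{a,2-c}-1)u\bigr](y).
\end{align*}
So $(-\alpha)^nm_g^{1/a,2-c}(y)$, $0\le g<A$, and $(-\beta)^nm_g^{a,2-c}(y)$,
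$0\le g<B$, are $A+B$ eigenfunctions of $J$, with eigenvalues $g+1-c$ and $-g-1$
respectively. Their span contains the right side of \eqref{phime}. Those not
used in $q_n$ have eigenvalues $A-f-c$, $f\in F_1$, and $f-B$, $f\in F_2$. Thus
Lemma \ref{ort} applies with $m+k=A+B$ and $w\nu=\tilde\rho$.

Its parts (a) and (b), with \eqref{fav}, give (1). Its part (c), Theorem
\ref{thD} and Corollary \ref{genre} give (2), because
$d=\omega(F_1)+\omega(F_2)$ by \eqref{omega}.
\end{proof}

\begin{corollary}
Conjecture B holds.
\end{corollary}

\begin{proof}
Take $A,B$ large enough and use Theorem \ref{thme}(2) with $c+A+B$ in place of
$c$. Then $\tilde\rho=\rho_{a,c}^{F_1,F_2}(x+B)$.
\end{proof}

\begin{remark}\label{dict}
Theorem 6.2 of \cite{DdI}, for sets $F_1',F_2$ and an integer $h\ge1$, is the
case
$$
A=\max F_1'+h,\qquad B=\max F_2+1,\qquad F_1=\{A-f:f\in F_1'\},
$$
with $\max\emptyset=-1$. Its determinants differ from ours by a power of
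$\alpha$ in each column. The value $c=A+B$, for which its weight is undefined,
is excluded in its proof although not in its statement.
\end{remark}

\section{Krawtchouk polynomials}\label{skr}
For $a\ne0,-1$ and real $N$, the Krawtchouk polynomials and weight are
$$
k_n^{a,N}=m_n^{-a,1-N},\qquad \varrho_{a,N}=\rho_{-a,1-N}.
$$
When $N$ is a positive integer, the binomial theorem shows that
$\varrho_{a,N}=(1+a)^{1-N}\sum_x\binom{N-1}xa^x\delta_x$. Since Section
\ref{sme} allowed every real $c$, no new computation is needed.

\begin{theorem}\label{thkr}
Let $A,B\ge0$ be integers, $F_1\subset\{0,\ldots,B-1\}$ and
$F_2\subset\{0,\ldots,A-1\}$. Define $q_n$ by \eqref{qnt}, with $p_n=k_n^{a,N}$
and with the $m$ pairs
$$
\bigl(\tfrac1{1+a},k_g^{a,-N}(-x-1)\bigr),\ g\in I_B(F_1);\qquad
\bigl(\tfrac{-a}{1+a},k_g^{1/a,-N}(-x-1)\bigr),\ g\in I_A(F_2).
$$

\noindent
{\rm(1)} If $\Omega(n)\ne0$ for $n\ge0$, then the $q_n$ are orthogonal for
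$$
\tilde\rho=\prod_{f\in F_1}(x+B-f)\prod_{f\in F_2}(N+A-1-f-x)\,
\varrho_{a,N+A+B}(x+B).
$$
Here $0\le n<N+m$ if $N+A+B$ is a positive integer, and $n\ge0$ otherwise.

\noindent
{\rm(2)} Part {\rm(2)} of Theorem \ref{thme} holds for these $q_n$ and
$\tilde\rho$.
\end{theorem}

\begin{proof}
Replace $(a,c,F_1,F_2)$ by $(-a,1-N,F_2,F_1)$ in Theorem \ref{thme}; the
measures agree up to sign. This leaves only (1) when $N+A+B$ is a positive
integer. Then \eqref{fav} provides orthogonal polynomials for $\nu$ in all
degrees less than $N+A+B=N+m+k$, so Lemma \ref{ort}(b) applies for $n<N+m$.
\end{proof}

\begin{corollary}
Conjecture C holds, for finite as well as infinite orthogonal sequences.
\end{corollary}

\begin{proof}
Take $A,B$ large enough and use Theorem \ref{thkr}(2) with $N-A-B$ in place of
$N$. Then $\tilde\rho=\varrho_{a,N}^{F_1,F_2}(x+B)$.
\end{proof}

Theorem 7.1 of \cite{DdI} is obtained as in Remark \ref{dict}, with the two sets
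interchanged. Its statement separates the finite and infinite cases according to
$N$ instead of $N+A+B$. This matters only for integers $-A-B<N\le0$. There
$\tilde\rho$ has finite support and only finitely many norms can be nonzero, but
$\langle\tilde\rho,q_nq_l\rangle=0$ still holds for all $n\ne l$ by Lemma
\ref{ort}(a).

\section{Proofs of the results in Section \ref{sdop}}\label{sproofs}

\begin{proof}[Proof of Theorem \ref{thD}]
There are two steps.

\medskip\noindent
\textbf{First step.} \textit{The identity \eqref{sum} holds.}

For $n\ge t-m$, let $\Omega_j(t;n)$ be the determinant $\Omega(t)$ with its
$j$-th column $v_t(t-j)$ replaced by $v_t(n)$. Expanding \eqref{qnt} along its
first row, and $\Omega_j(t;n)$ along its $j$-th column, we get
$$
q_{n,t}=\Omega(t)e_n-\sum_{j=1}^m\Omega_j(t;n)e_{t-j},\qquad
\Omega_j(t;n)=\sum_{h=1}^mC_{h,j}(t)\,\xi_{n,n-t+m}^hR_h(n).
$$
The right side of \eqref{sum} sends $e_n$ to
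$P(0)e_n+\sum_{t=1}^nS(t)q_{n,t}$. Here the coefficient of $e_n$ is $P(n)$, and
that of $e_i$, $0\le i<n$, is
$$
-\sum_{1\le j\le m,\ i+j\le n}S(i+j)\,\Omega_j(i+j;n).
$$
The restriction $i+j\le n$ can be dropped. Indeed, if $t=i+j>n$, then
$1\le t-n<j$, and columns $t-n$ and $j$ of $\Omega_j(t;n)$ are equal. By
\eqref{xi} we have $\xi_{n,n-i-j+m}^h=\xi_{n,n-i}^h\xi_{i,m-j}^h$, so the
coefficient equals
$$
-\sum_{h=1}^mM_h(i)\,\xi_{n,n-i}^hR_h(n).
$$
By \eqref{Dh} and \eqref{Dq}, these are the coefficients of $D_q(e_n)$.

\medskip\noindent
\textbf{Second step.} \textit{$E_t(q_n)=\Omega(t)q_n$ for $1\le t\le n$.}

Expand $q_n=\sum_{i=n-m}^nu_ie_i$ along the first row. Then
$\sum_iu_iv_n(i)=0$, because each entry of this column is, up to sign, a
determinant with two equal rows. By \eqref{xi}, the $h$-th entry of $v_t(i)$ is
that of $v_n(i)$ times $\xi_{n-m,n-t}^h$, which does not depend on $i$. So
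$\sum_iu_iv_t(i)=0$ too. By \eqref{Et} we have $E_t(q_n)=\sum_iu_iq_{i,t}$. This
is the determinant in \eqref{qnt} with first column $(q_n,0,\ldots,0)$, which
equals $\Omega(t)q_n$.

\medskip
Since $E_t(q_n)=0$ for $t>n$, the two steps give
\[
D_q(q_n)=\Bigl(P(0)+\sum_{t=1}^nS(t)\Omega(t)\Bigr)q_n=P(n)q_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{deg}]
On polynomials in $x_1,\ldots,x_m$, let $T_l$ be the translation
$x_l\mapsto x_l+1$, and put $U_h=\prod_{l\ne h}T_l^{-1}$. For commuting
$y_1,\ldots,y_m$, Vandermonde's formula is
$$
V(y_1,\ldots,y_m)=\det\bigl((\eta_ly_l)^{m-j}\bigr)_{l,j=1}^m
=\prod_{l<l'}(\eta_ly_l-\eta_{l'}y_{l'}).
$$
With a bar denoting evaluation at $x_1=\cdots=x_m=x$, we have
\begin{align*}
\Omega(x+m)&=V(T_1,\ldots,T_m)\prod_lR_l(x_l)\,\Big|,\\
M_h(x)&=V(T_1,\ldots,T_{h-1},U_h,T_{h+1},\ldots,T_m)
\prod_{l\ne h}R_l(x_l)\,\Big|.
\end{align*}
The first formula is the definition of $\Omega$. For the second, expand $V$
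along row $h$: the $j$-th cofactor produces $C_{h,j}(x+m)$, and the entry
$(\eta_hU_h)^{m-j}$ changes this into $\eta_h^{m-j}C_{h,j}(x+j)$.

A translation does not alter the top homogeneous part of a polynomial. Hence, in
both formulas, each factor of $V$ with $\eta_l=\eta_{l'}$ lowers the total
degree, and the other factors do not raise it. This proves $\deg\Omega\le d$ and
$\deg M_h\le d-g_h$.

By Taylor's formula, the homogeneous part of degree $d$ of
$V(T_1,\ldots,T_m)\prod_lR_l(x_l)$ is a nonzero constant times
$$
\prod_{l<l',\ \eta_l=\eta_{l'}}
\Bigl(\frac\partial{\partial x_l}-\frac\partial{\partial x_{l'}}\Bigr)\,
x_1^{g_1}\cdots x_m^{g_m}.
$$
By Vandermonde's formula again, at $x_1=\cdots=x_m=x$ this is, up to sign, the
product over the distinct values $\eta$ of the Wronskians of
$\{x^{g_l}:\eta_l=\eta\}$. The monomials in each Wronskian are distinct, so none
of these Wronskians is zero. Thus $\deg\Omega=d$.
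\end{proof}

\end{document}
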